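\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vu}{\vec{u}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\EMPH}[1]{\medskip\noindent\textit{#1}.}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}

\title[A short proof of global existence]{A short proof of global existence for energy-critical waves with the compactness property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duyckaerts, Kenig and Merle showed that solutions of the focusing energy-critical wave equation with the compactness property are global in dimensions $3$, $4$ and $5$. We give a short proof based on one multiplier identity. It needs neither Lorentz transformations nor unique continuation for the wave operator.
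\end{abstract}

\maketitle

\section{Introduction}
This note is about the focusing energy-critical wave equation
\begin{equation}
\label{NLW}
\partial_t^2u-\Delta u=|u|^{\frac{4}{N-2}}u,\qquad x\in\RR^N,\quad N\in\{3,4,5\}.
\end{equation}
Here $u$ is real, and $\vu=(u,\partial_tu)$ is continuous with values in $\HHH=\dot H^1(\RR^N)\times L^2(\RR^N)$ on its maximal lifespan $(T_-,T_+)$. The solution has \emph{the compactness property} if, for some choice of $\lambda(t)>0$ and $x(t)\in\RR^N$, the set
\begin{equation}
\label{defK}
K=\Big\{\Big(\lambda(t)^{\frac{N-2}{2}}u\big(t,\lambda(t)\cdot+x(t)\big),\,\lambda(t)^{\frac N2}\partial_tu\big(t,\lambda(t)\cdot+x(t)\big)\Big):T_-<t<T_+\Big\}
\end{equation}
has compact closure in $\HHH$.

Such solutions are the minimal objects in the method of Kenig and Merle \cite{KM}, and they arise as weak limits of arbitrary bounded, non-scattering solutions \cite{DKMprofiles}. Duyckaerts, Kenig and Merle conjectured that the nonzero ones are traveling waves, and proved it under a nondegeneracy assumption \cite{DKMcompact}. For $N=3$, a recent preprint of Chen, Holmer and Shen \cite[Corollary 1.6]{CHS} removes this assumption in the course of a long study of soliton resolution. Our purpose is to give a simple proof of the main theorem of \cite{DKMglobal}.

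\begin{theo}[Duyckaerts, Kenig and Merle]
\label{T:main}
If a solution of \eqref{NLW} has the compactness property, then $T_-=-\infty$ and $T_+=+\infty$.
\end{theo}

The original proof combines three weighted identities in self-similar variables with three earlier theorems: the absence of blow-up at both ends of the lifespan \cite{DKMprofiles}, the Lorentz invariance of the compactness property \cite{DKMcompact}, and a uniqueness theorem for a degenerate elliptic equation \cite[Proposition 6.10]{KM}. A second proof is due to Lei, Ren and Yang \cite[Corollary 5]{LRY}, who show more generally that compactly supported solutions radiate. It uses a conformal inversion, a Cauchy theory and a regularity analysis at null infinity for the transformed equation, and the $L^p$ Carleman estimates for the wave operator of \cite{KT,DSF}. The proof below uses none of these results. Apart from the standard Cauchy theory, we quote only Hardy's inequality and the local boundedness of $H^1$ solutions of the stationary equation.

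We keep the strategy of \cite{DKMglobal}: place the origin behind the blow-up point, follow the solution to infinite time, rule out self-similar limits, and compute the average of the potential energy in two ways. Two changes make it short. First, we truncate in the proper time $\tau=\sqrt{t^2-|x|^2}$ instead of in $t$. There is then no boundary term at infinity, the two main terms have the same sign, and the only error term is controlled by Hardy's inequality. Second, we move the origin instead of applying a Lorentz transformation to the solution. This also shows directly that the momentum is smaller than the energy.

The identity we use (Proposition \ref{P:identity}) contains an arbitrary function $f(\tau)$, and its special cases are well known. For $f=\tau$ it is Morawetz's dilation identity. For $f=1$ it is the monotonicity of the self-similar energy \cite{AM,MZ,KM}; see \cite{ST,DJKM} for its use as a Morawetz estimate. Powers of the Lorentzian distance appear, outside the light cone, in the nonlinear Carleman estimates of Alexakis and Shao \cite{AS}. The localization of the support and the idea of excluding self-similar solutions by elliptic unique continuation come from \cite{KM}. We include proofs of both.

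Theorem \ref{T:main} is proved in Section \ref{S:main}, except for an elementary fact on stationary solutions, which is left to the appendix. We write $q=\frac{2N}{N-2}$ and $\|\cdot\|_2$ for the norm of $L^2(\RR^N)$, and we set
$$Su=t\partial_tu+x\cdot\nabla u+\frac{N-2}{2}u,\qquad e=\frac12(\partial_tu)^2+\frac12|\nabla u|^2-\frac1q|u|^q.$$

\section{Solutions issuing from a point}
\label{S:main}
We need the following facts from the Cauchy theory (see \cite[Section 2]{KM} and \cite[Section 2]{DKMcompact}).
\begin{enumerate}
\item[(a)] Every solution satisfies $|u|^{q-2}u\in L^1_{\loc}((T_-,T_+),L^2)$. The solutions whose data at $t=0$ lie in a given compact subset of $\HHH$ exist on a common interval $[-c,c]$, $c>0$.
\item[(b)] There is $\delta_0>0$ such that data of norm $\eps\leq\delta_0$ in $\HHH$ give a global solution with $\sup_t\|\vu(t)\|_{\HHH}\leq C\eps$.
\item[(c)] If the data of two solutions at time $t_0$ agree for $|x-x_0|>r$, then the solutions agree for $|x-x_0|>r+|t-t_0|$, as long as both exist.
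\end{enumerate}
By (a), the product of $|u|^{q-2}u$ and $\nabla_{t,x}u$ is locally integrable. The usual multiplier computations therefore hold in the sense of distributions: one mollifies in $x$ for the quadratic terms, and uses the chain rule for $|u|^q$. In particular $\partial_te=\Div(\partial_tu\nabla u)$. The energy $E=\int e\,dx$ and the momentum $P=\int\partial_tu\nabla u\,dx$ are conserved. We also use Hardy's inequality in a ball (see \cite{BM}): with $C$ independent of $r$,
\begin{equation}
\label{Hardy}
\int_{|x|<r}\frac{\varphi^2}{(r-|x|)^2}\,dx\leq C\|\nabla\varphi\|_2^2,\qquad\varphi\in H^1_0(\{|x|<r\}).
\end{equation}

The theorem will follow from two propositions, proved in Subsection \ref{SS:multiplier}. They do not involve compactness, and concern solutions such that, for some $a\in\RR^N$ with $|a|<1$,
\begin{equation}
\label{H}
T_-=1,\qquad\sup_t\|\vu(t)\|_{\HHH}<\infty,\qquad\supp\vu(t)\subset\{|x-a|\leq t-1\}.
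\end{equation}
For such a solution $\|u(t)\|_2\leq C(t-1)$, by \eqref{Hardy}. On its support we have $t-|x|\geq1-|a|$, so that $\tau=\sqrt{t^2-|x|^2}$ is smooth there and
\begin{equation}
\label{tau}
(1-|a|)\,t\leq\tau^2\leq t^2.
\end{equation}
We let $\gamma=\sqrt{1-|a|^2}$ be the value of $\tau$ at the blow-up point $(1,a)$, and $D=\tau\frac{d}{d\tau}$.

\begin{prop}
\label{P:identity}
Assume \eqref{H}. Given a smooth function $f$ of $\tau>0$, let $m=Df-f$,
$$g_1=\frac f\tau,\qquad g_2=\frac{(D+N-2)f}{2\tau},\qquad g_3=\frac{(N-2-D)m}{4\tau^3},$$
and
$$\Phi_f(t)=\int\Big(g_1\,(te+x\cdot\nabla u\,\partial_tu)+g_2\,u\,\partial_tu+g_3\,t\,u^2\Big)dx.$$
Then, for $1<T<T_+$,
\begin{equation}
\label{identity}
\Phi_f(T)=f(\gamma)\,\frac{E+a\cdot P}{\gamma}+\int_1^T\!\!\int\Big(\frac{m}{\tau^3}(Su)^2+\frac{f'}{N}|u|^q-\frac{D^2m}{4\tau^3}u^2\Big)dx\,dt.
\end{equation}
\end{prop}

Fix a smooth nonincreasing function $\chi$ on $\RR$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and let $\psi=-\chi'$. Thus $\psi\geq0$ is supported in $[1,2]$ and has integral $1$. When $T_+=+\infty$, we define an average of the potential energy by
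$$\Pi_R=\frac1{NR}\int_1^\infty\!\!\int\psi\Big(\frac\tau R\Big)|u|^q\,dx\,dt.$$

\begin{prop}
\label{P:infinity}
Assume \eqref{H} and $T_+=+\infty$. Then, as $t\to+\infty$,
\begin{equation}
\label{weak}
t^{\frac N2}(\nabla_{t,x}u)(t,t\,\cdot)\rightharpoonup0\ \text{ weakly in }L^2,\qquad\|u(t)\|_2=o(t).
\end{equation}
Moreover,
\begin{equation}
\label{main_ineq}
\int_1^\infty\!\!\int\frac{(Su)^2}{t^3}\,dx\,dt+\limsup_{R\to\infty}\Pi_R\leq\frac{E+a\cdot P}{\gamma}.
\end{equation}
\end{prop}

\subsection{Proof of the theorem}
We take the two propositions for granted. Suppose that $u$ has the compactness property and is not global. After a time reversal, $T_-$ is finite. By precompactness and (b),
\begin{equation}
\label{bounds}
\delta_0\leq\|\vu(t)\|_{\HHH}\leq C,\qquad T_-<t<T_+.
\end{equation}

\EMPH{Step 1: the support} We show that, for some $x_-\in\RR^N$,
\begin{equation}
\label{support}
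\supp\vu(t)\subset\{|x-x_-|\leq t-T_-\}.
\end{equation}
Applying (a) to $\overline K$ and scaling back, we get $c\lambda(t)\leq t-T_-$. Choose $t_k\to T_-$ so that either $x(t_k)$ has a limit $x_-$, or $|x(t_k)|\to\infty$. Let $0<\eps\leq\delta_0$. By precompactness there is $A>0$ such that, for all $k$, the data
$$\Big(1-\chi\Big(\frac{2|x-x(t_k)|}{A\lambda(t_k)}\Big)\Big)\vu(t_k)$$
have norm at most $\eps$. By (b), (c) and Sobolev's inequality, the $L^q\times L^2$ norm of $\vu(t)$ on the set $\{|x-x(t_k)|>A\lambda(t_k)+|t-t_k|\}$ is at most $C\eps$. Fix $t$, let $k\to\infty$, and then let $\eps\to0$. In the first case we obtain \eqref{support}. In the second we obtain $\vu(t)=0$, which \eqref{bounds} forbids.

We translate in time so that $T_-=1$. For \emph{any} $a$ with $|a|<1$, a translation in space now gives $x_-=a$, and hence \eqref{H}. This translation changes $Su$, but not $E$, $P$ or $\|u(t)\|_2$.

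The function $w(t,y)=t^{\frac{N-2}2}u(t,ty)$ satisfies $\|w(t)\|_2=t^{-1}\|u(t)\|_2$, which tends to $0$ as $t\to1$, and $\|\partial_tw(t)\|_2=t^{-2}\|Su(t)\|_2$. Fix $T$ with $u(T)\neq0$. Integrating $\partial_tw$ over $(1,T)$ and using the Cauchy--Schwarz inequality, we find
\begin{equation}
\label{lower}
\int_1^{T_+}\!\!\int\frac{(Su)^2}{t^3}\,dx\,dt\geq\frac{\|u(T)\|_2^2}{T^2\log T}=:c_0>0,
\end{equation}
where $c_0$ does not depend on $a$.

\EMPH{Step 2: $T_+=+\infty$} Otherwise, Step 1 also gives $\supp\vu(t)\subset\{|x-x_+|\leq T_+-t\}$ for some $x_+$. Since $\vu(t)\neq0$, this ball meets the ball in \eqref{support} in more than one point, so $|x_+-x_-|<T_+-1$. Choose $a=(x_+-x_-)/(T_+-1)$. After the translation, $x_-=a$ and $x_+=T_+a$.

Take $f=1$, so that $m=-1$. As $t\to T_+$, the support shrinks to $x_+$ and $\|u(t)\|_2\to0$. Hence
$$\Phi_f(t)\longrightarrow\frac{T_+E+x_+\cdot P}{\gamma T_+}=\frac{E+a\cdot P}{\gamma}.$$
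By \eqref{identity}, $Su\equiv0$, contrary to \eqref{lower}.

\EMPH{Step 3: choice of the origin} By \eqref{main_ineq} and \eqref{lower},
$$E+a\cdot P\geq c_0\sqrt{1-|a|^2}\quad\text{for all }|a|<1.$$
Taking $a=0$ gives $E>0$. If $|P|\geq E$, the choice $a=-\theta P/|P|$ gives $E(1-\theta)\geq c_0\sqrt{1-\theta^2}$ for all $\theta\in(0,1)$, which is false for $\theta$ close to $1$. Thus $|P|<E$, and from now on we fix
$$a=-P/E.$$

\EMPH{Step 4: concentration on the line $x=ta$} Let $\mu=|\nabla_{t,x}u|^2+|u|^q$. We show that
\begin{equation}
\label{concentration}
\int|x-ta|\,\mu(t,x)\,dx=o(t),\qquad t\to+\infty.
\end{equation}

First, $\lambda(t)=o(t)$. Indeed, suppose that $\lambda(t_k)\geq\delta t_k$, with $\delta>0$ and $t_k\to+\infty$. The functions $F_k=t_k^{N/2}(\nabla_{t,x}u)(t_k,t_k\cdot)$ are supported in the unit ball. They are obtained from a precompact subset of $L^2$ by translations, and by dilations of ratio $\lambda(t_k)/t_k\geq\delta$. So $\sup_k\|F_k(\cdot+h)-F_k\|_2\to0$ as $h\to0$. By the Riesz--Kolmogorov criterion, $(F_k)_k$ is precompact in $L^2$. Then \eqref{weak} gives $\|F_k\|_2\to0$, contrary to \eqref{bounds}.

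Next, for each $\eps>0$, precompactness gives $A$ such that $\int_{|x-x(t)|>A\lambda(t)}\mu\,dx\leq\eps$ for all $t$. If $\eps$ is small, the ball $\{|x-x(t)|\leq A\lambda(t)\}$ meets the support of $\vu(t)$, by \eqref{bounds}. So for large $t$ we have $|x(t)|\leq2t$ and $\int|x-x(t)|\,\mu\,dx\leq CA\lambda(t)+3\eps t$. Hence
$$\int|x-x(t)|\,\mu\,dx=o(t).$$
Finally, $|e|\leq\mu$ and $\frac d{dt}\int xe\,dx=-P$. Therefore $Ex(t)=\int xe\,dx+o(t)=-tP+o(t)$. This says that $x(t)=ta+o(t)$, and \eqref{concentration} follows.

\EMPH{Step 5: conclusion} Take $f=\tau$, so that $m=0$. By \eqref{concentration} and \eqref{weak},
$$\Phi_f(t)=tE+\int\Big(x\cdot\nabla u+\frac{N-1}2u\Big)\partial_tu\,dx=(E+a\cdot P)\,t+o(t).$$
Thus \eqref{identity} gives
\begin{equation}
\label{average}
G(T):=\frac1N\int_1^T\!\!\int|u|^q\,dx\,dt=(E+a\cdot P)\,T+o(T).
\end{equation}
On the support of $u$,
$$|\tau-\gamma t|=\frac{\big||x|^2-|ta|^2\big|}{\tau+\gamma t}\leq\frac2\gamma\,|x-ta|.$$
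In $\Pi_R$, we keep only the times $t\leq2R/\gamma$, and replace $\psi(\tau/R)$ by $\psi(\gamma t/R)$. This gives
$$\Pi_R\geq\frac1R\int_1^{2R/\gamma}\psi\Big(\frac{\gamma t}R\Big)G'(t)\,dt-\frac C{R^2}\int_1^{2R/\gamma}\!\!\int|x-ta|\,|u|^q\,dx\,dt.$$
As $R\to\infty$, the last term tends to $0$, by \eqref{concentration}. After an integration by parts, the first term is $-\frac1R\int_1^2\psi'(s)G(Rs/\gamma)\,ds$, which tends to $(E+a\cdot P)/\gamma$ by \eqref{average}. So the second term on the left of \eqref{main_ineq} is already at least the right-hand side. This forces $Su\equiv0$, contrary to \eqref{lower}, and proves Theorem \ref{T:main}. \qed

\subsection{Multipliers depending on the proper time}
\label{SS:multiplier}
It remains to prove the two propositions.

\begin{proof}[Proof of Proposition \ref{P:identity}]
Let $z=(t,x)$, $\partial u=(\partial_tu,-\nabla u)$, $Zu=t\partial_tu+x\cdot\nabla u$ and $L=(\partial_tu)^2-e$. Consider the space-time vector fields
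$$X_1=Zu\,\partial u-Lz,\qquad X_2=u\,\partial u,\qquad X_3=u^2z.$$
By \eqref{NLW}, their divergences in $(t,x)$ are respectively
$$-(N-1)L-\frac{N-2}N|u|^q,\qquad2L+\frac2N|u|^q,\qquad2uZu+(N+1)u^2.$$
For a function $g$ of $\tau$, we have $\nabla_{t,x}g\cdot\partial u=\tau^{-2}(Dg)Zu$ and $\nabla_{t,x}g\cdot z=Dg$. Hence
\begin{align*}
\Div_{t,x}(g_1X_1)&=\tau^{-2}(Dg_1)(Zu)^2-L\,(D+N-1)g_1-\tfrac{N-2}Ng_1|u|^q,\\
\Div_{t,x}(g_2X_2)&=\tau^{-2}(Dg_2)\,uZu+2g_2L+\tfrac2Ng_2|u|^q,\\
\Div_{t,x}(g_3X_3)&=2g_3\,uZu+u^2\,(D+N+1)g_3.
\end{align*}
Add these three lines. Since $2g_2=(D+N-1)g_1$, the terms in $L$ cancel, and the coefficient of $|u|^q$ is $\frac1N(D+1)g_1=\frac1Nf'$. Since $Dg_1=m/\tau$ and $Dg_2=(D+N-2)m/(2\tau)$, the remaining terms are
$$\frac1{\tau^3}\Big(m(Zu)^2+(N-2)m\,uZu+\frac{(N-2)^2m-D^2m}{4}\,u^2\Big)=\frac m{\tau^3}(Su)^2-\frac{D^2m}{4\tau^3}u^2.$$
The time component of $g_1X_1+g_2X_2+g_3X_3$ is the integrand of $\Phi_f$. So $\Phi_f'(t)$ is the inner integral in \eqref{identity}. As $t\to1$, the support shrinks to $a$, $\vu(t)$ stays bounded in $\HHH$, and $\|u(t)\|_2\to0$. Thus $\Phi_f(t)\to g_1(\gamma)(E+a\cdot P)$, and \eqref{identity} follows.
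\end{proof}

The next proof uses the following classical fact, which is checked in the appendix.

\begin{claim}
\label{C:elliptic}
If $Q\in L^q(\RR^N)$ has compact support and $-\Delta Q=|Q|^{q-2}Q$ in $\mathcal D'(\RR^N)$, then $Q=0$.
\end{claim}

\begin{proof}[Proof of Proposition \ref{P:infinity}]
\EMPH{Step 1: truncation} Take $f=\chi(\tau/R)$ with $R\geq1$. Then $f(\gamma)=1$ and $m\leq-f$. The function $D^2m$ is bounded uniformly in $R$, and vanishes unless $R\leq\tau\leq2R$. By \eqref{tau}, $\Phi_f(T)=0$ for large $T$. So \eqref{identity} gives
$$\int_1^\infty\!\!\int\chi\Big(\frac\tau R\Big)\frac{(Su)^2}{t^3}\,dx\,dt+\Pi_R\leq\frac{E+a\cdot P}\gamma+CR^{1/2}\int_R^\infty\!\!\int\frac{u^2}{\tau^{7/2}}\,dx\,dt.$$
Since $\tau^2\geq t(t-|x|)$, \eqref{Hardy} gives $\int u^2\tau^{-4}dx\leq Ct^{-2}$. By H\"older's inequality, $\int u^2\tau^{-7/2}dx\leq C\|u(t)\|_2^{1/4}t^{-7/4}$. Therefore
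\begin{equation}
\label{truncated}
\int_1^\infty\!\!\int\chi\Big(\frac\tau R\Big)\frac{(Su)^2}{t^3}\,dx\,dt+\Pi_R\leq\frac{E+a\cdot P}\gamma+C\sup_{t\geq R}\Big(\frac{\|u(t)\|_2}t\Big)^{1/4}.
\end{equation}
Letting $R\to\infty$, we see that \eqref{weak} implies \eqref{main_ineq}, so it remains to prove \eqref{weak}. Since $\|u(t)\|_2\leq Ct$, we already know from \eqref{truncated} that
\begin{equation}
\label{finite}
\int_1^\infty\!\!\int\frac{(Su)^2}{t^3}\,dx\,dt<\infty,\qquad\sup_{R\geq1}\Pi_R<\infty.
\end{equation}

\EMPH{Step 2: self-similar limits} Let $t_k\to+\infty$ and $u_k(t,x)=t_k^{\frac{N-2}2}u(t_kt,t_kx)$. These solutions are uniformly bounded in $\HHH$ and supported in $\{|x|\leq t\}$. By Rellich's theorem, a subsequence converges on $(0,\infty)\times\RR^N$ to a function $U$, weakly in $H^1_{\loc}$, almost everywhere, and strongly in $L^r_{\loc}$ for $1\leq r<q$. Hence $U$ solves \eqref{NLW} in the sense of distributions. For every $\delta>0$, by \eqref{finite},
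$$\int_\delta^\infty\!\!\int\frac{(Su_k)^2}{t^3}\,dx\,dt=\int_{\delta t_k}^\infty\int\frac{(Su)^2}{t^3}\,dx\,dt\longrightarrow0.$$
So $SU=0$, that is, $U(t,x)=t^{-\frac{N-2}2}V(x/t)$, where $V\in H^1_0(\{|y|<1\})$. By Fatou's lemma and \eqref{finite},
\begin{equation}
\label{weighted}
\int_{|y|<1}\frac{|V|^q}{\sqrt{1-|y|^2}}\,dy=\int_0^\infty\!\!\int\psi(\tau)|U|^q\,dx\,dt\leq N\liminf_{k\to\infty}\Pi_{t_k}<\infty.
\end{equation}

\EMPH{Step 3: the limit is zero} We restrict $U$ to a paraboloid. The map $\xi\mapsto y=\xi/(1+|\xi|^2/4)$ is a diffeomorphism from $\{|\xi|<2\}$ onto $\{|y|<1\}$. Set
$$Q(\xi)=U\big(1+|\xi|^2/4,\xi\big)=\big(1+|\xi|^2/4\big)^{-\frac{N-2}2}V(y),\qquad|\xi|<2,$$
and $Q=0$ elsewhere. Since $\partial_tU$ is homogeneous of degree $-N/2$, the chain rule and Euler's relation give, at the point $(t,x)=(1+|\xi|^2/4,\xi)$,
$$\Delta Q=\Delta U+(t-1)\partial_t^2U+x\cdot\nabla\partial_tU+\frac N2\partial_tU=\Delta U-\partial_t^2U.$$
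This is an identity between differential operators acting on $V$, so it extends from smooth $V$ to distributions. Thus $-\Delta Q=|Q|^{q-2}Q$ in $\{|\xi|<2\}$.

Let $d=2-|\xi|$. Then $1-|y|$ is comparable to $d^2$, and the Jacobian of $\xi\mapsto y$ is comparable to $d$. So \eqref{weighted}, and \eqref{Hardy} applied to $V$, become
$$\int_{|\xi|<2}|Q|^q\,d\xi<\infty,\qquad\int_{|\xi|<2}\frac{Q^2}{d^3}\,d\xi<\infty.$$
Given $\varphi\in C_0^\infty(\RR^N)$, test the equation for $Q$ against $(1-\chi(d/\eps))\varphi$. By the Cauchy--Schwarz inequality, the terms in which the cutoff is differentiated are bounded by
$$\frac C{\eps^2}\int_{0<d<2\eps}|Q|\,d\xi\leq C\Big(\int_{0<d<2\eps}\frac{Q^2}{d^3}\,d\xi\Big)^{1/2}\underset{\eps\to0}{\longrightarrow}0.$$
Hence $Q$ solves the equation in all of $\RR^N$. By Claim \ref{C:elliptic}, $Q=0$, and so $U=0$.

\EMPH{Step 4: proof of \eqref{weak}} Let $\varphi\in C_0^\infty(\RR^N)$ and $b_k(t)=\int u_k(t)\varphi\,dx$. By Step 3, $b_k\to0$ in $L^2(\frac12,2)$. By \eqref{NLW}, $b_k''$ is uniformly bounded. So $b_k(1)\to0$ and $b_k'(1)\to0$. It follows that $\vu_k(1)\rightharpoonup0$ in $\HHH$. By Rellich's theorem, $t_k^{-1}\|u(t_k)\|_2=\|u_k(1)\|_2\to0$. Every sequence $t_k\to+\infty$ has a subsequence with these properties, which proves \eqref{weak}.
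\end{proof}

\appendix
\section{Proof of the elliptic claim}
We have $(1-\Delta)Q\in L^2+L^{\frac{2N}{N+2}}\subset H^{-1}$, so $Q\in H^1(\RR^N)$. Every $H^1$ solution of $-\Delta Q=|Q|^{q-2}Q$ is locally bounded \cite{Tr,BK}. Hence $|\Delta Q|\leq C|Q|$ and $Q\in H^2$. We finish with the standard Carleman argument. For $\beta>0$, the function $\varphi=\exp(\beta x_1)Q$ satisfies
$$\exp(\beta x_1)\Delta Q=(\Delta+\beta^2)\varphi-2\beta\,\partial_{x_1}\varphi,$$
and the two terms on the right are orthogonal in $L^2$. By Poincar\'e's inequality in a slab containing the support of $Q$,
$$2\beta\|\partial_{x_1}\varphi\|_2\leq C\|\varphi\|_2\leq C'\|\partial_{x_1}\varphi\|_2,$$
where $C$ and $C'$ do not depend on $\beta$. Taking $\beta>C'$ gives $\varphi=0$. \qed

\end{document}
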